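\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scprod}{\langle}{\rangle}

\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
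\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp relative bounds for a minimax principle]{Sharp relative bounds for the minimax principle in spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49R05; Secondary 47A10, 47A55, 47A75}
\keywords{Minimax values, spectral gaps, relatively bounded perturbations, indefinite forms, pairs of projections}

\begin{document}

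\begin{abstract}
The minimax principle in spectral gaps is proved, under the usual sign condition, for self-adjoint operators $A+V$ where $V$ has $A$-bound at most $1$. It holds with an index shift equal to the dimension of the intersection of the positive spectral subspace of $A$ with the nonpositive one of $A+V$. The bound $1$ is optimal, even for arbitrarily close spectral projections. This improves a theorem of Seelmann on infinitesimal perturbations. The proof also covers form perturbations that are neither semibounded nor domain stable. Finally, Seelmann's question on the surjectivity condition underlying the method of Griesemer, Lewis, and Siedentop is answered: positively for $A$-bounds below $\sqrt3/2$, and negatively at $\sqrt3/2$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $B$ be a self-adjoint operator on a Hilbert space $\cH$ with spectral measure $\EE_B$, and set $Q_+:=\EE_B((0,\infty))$ and $Q_-:=I-Q_+$. The Courant values
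\[
  \lambda_k:=\lambda_k(B|_{\Ran Q_+})
  =\inf_{\substack{\fM\subset\Dom(B)\cap\Ran Q_+\\ \dim\fM=k}}\ \sup_{\substack{x\in\fM\\ \norm{x}=1}}\scprod{x,Bx},\qquad k\in\NN,
\]
with $\inf\emptyset=\infty$, list the eigenvalues of $B$ in a gap of the essential spectrum to the right of $0$. Their trial spaces depend on $Q_+$, which is rarely known. A minimax principle in the gap replaces $Q_\pm$ by given projections $P_\pm$, typically those of an unperturbed operator $A$, and maximizes in addition over the directions in $\Ran P_-$.

The first abstract principle of this kind is due to Griesemer and Siedentop~\cite{GS99}, and two lines of work have followed. Dolbeault, Esteban, and S\'er\'e~\cite{DES00} assume a \emph{variational gap}: the first minimax value has to exceed the supremum of the Rayleigh quotient on $\Ran P_-$. This approach was carried over to forms by Morozov and M\"uller~\cite{MM15} and to symmetric operators by Schimmer, Solovej, and Tokus~\cite{SST20}. In its most general version~\cite{DES23}, the inequality is assumed only from some index on, and the enumeration of the eigenvalues is shifted accordingly. Verifying the inequality and finding this index remain separate tasks.

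Griesemer, Lewis, and Siedentop~\cite{GLS99} use instead a condition on the projections, namely $\norm{(\abs{A}+I)^{1/2}P_+Q_-(\abs{A}+I)^{-1/2}}<1$. Seelmann~\cite[Theorem~1.2]{Seel22} showed that $\norm{P_+Q_-}<1$ suffices if $B=A+V$ with $V$ infinitesimal with respect to $A$. For a positive $A$-bound $b_*$, the argument in~\cite[Remark~4.2\,(1)]{Seel22} needs
\begin{equation}\label{eq:old}
  \norm{P_+Q_-}<\frac{1-2b_*-b_*^2}{1-b_*^2},
\end{equation}
and hence $b_*<\sqrt2-1$. Semibounded operators and off-diagonal perturbations are treated in~\cite[Theorems~1.3--1.5]{Seel22} by block diagonalization.

The present work determines the exact range of relative bounds for this second type of result. Within that range, it replaces the norm condition by one that is also necessary whenever $B$ has a spectral gap to the right of $0$.

\subsection*{Main results}
Operators and forms can be treated together in the following setting. We write $\fb[x]:=\fb[x,x]$, and all dimensions take values in $\NN_0\cup\{\infty\}$.

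\begin{hypothesis}\label{hyp}
Let $B$ and $Q_\pm$ be as above, let $P_+$ be an orthogonal projection in $\cH$, and set $P_-:=I-P_+$. Let $\fb$ be a symmetric sesquilinear form on a subspace $\cC\subset\cH$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\cC_\pm:=P_\pm\cC\subset\cC$;
\item $\cC$ contains an operator core $\cC_0$ for $B$, and $\fb[x,y]=\scprod{x,By}$ for all $x\in\cC$ and $y\in\cC_0$;
\item $\fb[x]\le0$ for all $x\in\cC_-$.
\end{enumerate}
Define
\[
  \mu_k:=\inf_{\substack{\fM\subset\cC_+\\ \dim\fM=k}}\ \sup_{\substack{x\in\fM\oplus\cC_-\\ \norm{x}=1}}\fb[x],
  \qquad \cN:=\Ran P_+\cap\Ran Q_-,\qquad d:=\dim\cN .
\]
\end{hypothesis}

No closedness of $\fb$ is required. For $\kappa\in\NN_0\cup\{\infty\}$, we say that \emph{the minimax principle holds with shift $\kappa$} if
\[
  \mu_k\le0\quad\text{for }k\le\kappa\qquad\text{and}\qquad\mu_k=\lambda_{k-\kappa}\quad\text{for }k>\kappa .
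\]
Shift $0$ is the usual statement that $\mu_k=\lambda_k$ for all $k$.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}, and let $\fb$ be lower semibounded on $\cC_+$. Then the minimax principle holds with shift $d$. In particular, $\mu_k=\lambda_k$ for all $k\in\NN$ if $\Ran P_+\cap\Ran Q_-=\{0\}$. If $\lambda_1>0$, this condition is also necessary.
\end{theorem}

Neither a variational gap nor a spectral gap is assumed here. Index shifts are familiar for block operator matrices whose entries satisfy boundedness or domination assumptions. There the shift is the negative index of a Schur complement~\cite{KLT04}, and it has been related to the codimension of the domain of an angular operator~\cite{LMMT03,Str10}. These results are the closest precursors of the identification of the shift with $d$.

Whenever a self-adjoint operator $A$ is given, we denote its form by $\fa$ and take
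\begin{gather*}
  P_+:=\EE_A((0,\infty)),\qquad J:=P_+-P_-,\\
  \cD:=\Dom(A),\quad\fD:=\Dom(\abs{A}^{1/2}),\quad\cD_\pm:=P_\pm\cD,\quad\fD_\pm:=P_\pm\fD .
\end{gather*}
The $A$-bound of an operator $V$ with $\Dom(V)\supset\cD$ is the infimum of all $b\ge0$ for which $\norm{Vx}\le a\norm{x}+b\norm{Ax}$ holds on $\cD$ with some $a\ge0$.

\begin{theorem}\label{thm:op}
Let $A$ be self-adjoint, and let $V$ be symmetric with $A$-bound $b_*\le1$. Suppose that $B=A+V$ is self-adjoint on $\cD$, which is automatic for $b_*<1$, and that $\scprod{x,Bx}\le0$ for all $x\in\cD_-$. Set $\fb[x,y]:=\scprod{\abs{B}^{1/2}x,\sign(B)\abs{B}^{1/2}y}$.

Then the minimax principle holds with shift $d$, both for $\cC=\cD$ and for $\cC=\fD$. Thus, if $d<\infty$,
\[
  \lambda_k
  =\inf_{\substack{\fM\subset\cD_+\\ \dim\fM=k+d}}\ \sup_{\substack{x\in\fM\oplus\cD_-\\ \norm{x}=1}}\scprod{x,Bx}
  =\inf_{\substack{\fM\subset\fD_+\\ \dim\fM=k+d}}\ \sup_{\substack{x\in\fM\oplus\fD_-\\ \norm{x}=1}}\fb[x],\qquad k\in\NN .
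\]
\end{theorem}

Since $\norm{P_+Q_-}<1$ implies $d=0$, this contains~\cite[Theorem~1.2]{Seel22} and removes the restriction~\eqref{eq:old}. For form perturbations, only the diagonal part has to be small, and only from one side.

\begin{theorem}\label{thm:form}
Let $A$ be self-adjoint, and let $\fv$ be a symmetric form on $\fD$ that is bounded in the graph norm of $\abs{A}^{1/2}$. Suppose that, for some $a\ge0$ and $0\le b<1$,
\begin{equation}\label{eq:diag}
  \pm\fv[x]\ge-a\norm{x}^2-b\norm{\abs{A}^{1/2}x}^2\quad\text{for all }x\in\fD_\pm .
\end{equation}
Set $\fb:=\fa+\fv$. There is a unique self-adjoint operator $B$ with $\Dom(B)\subset\fD$ and $\fb[x,y]=\scprod{x,By}$ for $x\in\fD$, $y\in\Dom(B)$. With $\cC=\fD$, the following hold.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $\fb\le0$ on $\fD_-$, then the minimax principle holds with shift $d$.
\item If $\fv$ is off-diagonal, that is, it vanishes on $\fD_+$ and on $\fD_-$, then $d=0$ and $\mu_k=\lambda_k$ for all $k\in\NN$.
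\end{enumerate}
\end{theorem}

The construction of $B$ is standard, cf.~\cite{GKMV13,GKMSV17}. In part~(b), condition~\eqref{eq:diag} is automatic. This part removes the semiboundedness assumption from~\cite[Theorem~1.5]{Seel22}. It does not need the domain stability $\Dom(\abs{B}^{1/2})=\fD$, which can indeed fail, see Section~\ref{sec:appl}.

One might hope to dispense with the relative bound in Theorem~\ref{thm:op} altogether, at least for nearby projections. This is impossible.

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there are self-adjoint operators $A$ and $B=A+V$ with a common domain and compact inverses such that
\[
  \norm{VA^{-1}}\le1+\eps,\qquad\norm{P_+-Q_+}\le\eps,\qquad\scprod{x,Bx}\le0\quad\text{for }x\in\cD_-,
\]
but $\mu_1\le\mu_2<0<\lambda_1$, both for $\cC=\cD$ and for $\cC=\fD$.
\end{theorem}

The operator results in~\cite{Seel22} follow the method of~\cite{GLS99} and rest on the surjectivity of $P_+Q_+\colon\cD_+\to\cD_+$. Whether $\norm{P_+Q_-}<1$ implies this surjectivity for non-infinitesimal perturbations is posed as an open problem in~\cite[Remark~3.5\,(2)]{Seel22}. Here the threshold turns out to be different.

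\begin{theorem}\label{thm:surj}
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item Let $A$ be self-adjoint, let $V$ be symmetric with $A$-bound $b_*<\sqrt3/2$, and let $B=A+V$. Then every $x\in\Ran P_+$ with $P_+Q_+x\in\cD$ belongs to $\cD$. In particular, $\norm{P_+Q_-}<1$ implies $P_+Q_+\cD_+=\cD_+$.
\item There are a self-adjoint $A$ and a symmetric $V$ with $A$-bound $\sqrt3/2$ such that $B=A+V$ satisfies $\norm{P_+-Q_+}<\sqrt2/2$ and $\scprod{x,Bx}\le0$ on $\cD_-$, but $P_+Q_+\cD_+\ne\cD_+$.
\end{enumerate}
\end{theorem}

Hence Theorem~\ref{thm:op} cannot be reached through this surjectivity. Our last result describes what remains true without any lower bound on $\cC_+$.

\begin{theorem}\label{thm:general}
Under Hypothesis~\ref{hyp} alone, the minimax principle holds with shift $\kappa:=\#\{k\in\NN\colon\mu_k\le0\}$, and $\kappa\ge d$.
\end{theorem}

In the operator setting, the first assertion is due to Dolbeault, Esteban, and S\'er\'e~\cite{DES00,DES23}. The second of these papers also constructs distinguished self-adjoint extensions, a topic not addressed here. For a class of forms and $\kappa=0$, the assertion is the abstract theorem of~\cite{MM15}. An apparent closability problem in the proof of the latter is pointed out in~\cite[Section~1]{DES23} and left unresolved there. The proof below needs no closability.

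The paper is arranged as follows. Section~\ref{sec:appl} contains consequences and examples. In Section~\ref{sec:count} we count minimax values and prove Theorem~\ref{thm:general}. Theorems~\ref{thm:main}--\ref{thm:form} are derived in Section~\ref{sec:semigroup} from an angle estimate obtained with a semigroup. Sections~\ref{sec:sharp} and~\ref{sec:surj} prove Theorems~\ref{thm:sharp} and~\ref{thm:surj}, and Appendix~\ref{sec:heinz} collects what we need from the Heinz inequality.

\section{Applications and examples}\label{sec:appl}

We begin with a comparison result that allows eigenvalues to leave the gap through its lower end.

\begin{corollary}\label{cor:mono}
Let $A$ be self-adjoint, and let $B_j=A+V_j$, $j=0,1$, with symmetric $V_j$ of $A$-bound smaller than $1$. Choose $\gamma\in\RR$ with $\scprod{x,B_jx}\le\gamma\norm{x}^2$ for $x\in\cD_-$ and $j=0,1$; such $\gamma$ always exists. Suppose that the numbers
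\[
  d_j:=\dim\bigl(\Ran P_+\cap\Ran\EE_{B_j}((-\infty,\gamma])\bigr)
\]
are finite, and let $\lambda_k^{(j)}$ be the Courant values of $B_j$ on $\Ran\EE_{B_j}((\gamma,\infty))$. If $V_0\le V_1+c$ on $\cD$ for some $c\in\RR$, then
\[
  \lambda^{(0)}_{k-d_0}\le\lambda^{(1)}_{k-d_1}+c\quad\text{for all }k>\max\{d_0,d_1\}.
\]
\end{corollary}

\begin{proof}
The existence of $\gamma$ follows from Corollary~\ref{cor:heinz}\,(c) with $b<1$. Apply Theorem~\ref{thm:op} to $V_j-\gamma$, and note that the trial spaces do not depend on $j$.
\end{proof}

\begin{remark}
The minimax formulas in all four main theorems of~\cite{Seel22} are special cases of ours. Two of them were discussed above. For the off-diagonal operator perturbations in~\cite[Theorem~1.4]{Seel22}, combine Theorem~\ref{thm:op} with the identity $d=0$ from Theorem~\ref{thm:form}\,(b).

In~\cite[Theorem~1.3]{Seel22}, the operator $A$ is semibounded, $\Dom(\abs{B}^{1/2})=\fD$, and $\norm{P_+-Q_+}<1$. If $A$ is bounded above, then $\abs{B}^{1/2}P_+$ is everywhere defined, hence bounded. If $A$ is bounded below, then $\Ran Q_-=Q_-\Ran P_-\subset\Dom(\abs{B}^{1/2})$, so that $B$ is bounded below. In both cases Theorem~\ref{thm:main} applies with $d=0$.
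\end{remark}

\subsection*{An example. Dirac operators}
Let $A$ be the free Dirac operator with unit mass on $L^2(\RR^3;\CC^4)$, and let $\fv$ be the form of a measurable potential with
\[
  -\frac{\nu}{\abs{\,\cdot\,}}-c\le V\le0,\qquad c\ge0,\qquad0\le\nu<\nu_c:=\frac{2}{\pi/2+2/\pi}.
\]
By Kato's inequality, $\fv$ is bounded on $\fD=H^{1/2}(\RR^3;\CC^4)$. The form of $A-\nu_c/\abs{\,\cdot\,}$ is lower semibounded on $\fD_+$ by~\cite{EPS96}, so that~\eqref{eq:diag} holds with $b=\nu/\nu_c$. Moreover, $\fb\le-1$ on $\fD_-$. Theorem~\ref{thm:form}\,(a), applied to $\fv+1$, therefore characterizes the eigenvalues of $B$ above $-1$, with shift
\[
  \dim\bigl(\Ran P_+\cap\Ran\EE_B((-\infty,-1])\bigr).
\]
Minimax principles for Coulomb potentials are known up to $\nu=1$, see~\cite{DES23} and the references there. What the example adds is the formula for the number of levels that have dived into the lower continuum.

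\subsection*{Off-diagonal forms without domain stability}
McIntosh~\cite{McI72} constructed an operator $T$, associated with a densely defined closed sectorial form, for which $\Dom(T^{1/2})\ne\Dom((T^*)^{1/2})$. Write this form as $\mathfrak h+\mathrm i\mathfrak k$ with symmetric $\mathfrak h$ and $\mathfrak k$. After adding a constant, we may assume that the operator $H$ associated with $\mathfrak h$ satisfies $H\ge I$. Set
\[
  A:=\begin{pmatrix}0&H\\H&0\end{pmatrix},\quad
  \fv[x,y]:=\mathrm i\mathfrak k[x_2,y_1]-\mathrm i\mathfrak k[x_1,y_2],\quad
  B:=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}.
\]
The form $\fv$ is bounded on $\fD$ and vanishes on $\fD_\pm=\{u\oplus\pm u\colon u\in\Dom(H^{1/2})\}$, and $B$ is associated with $\fa+\fv$. Thus Theorem~\ref{thm:form}\,(b) applies.

On the other hand, $\abs{B}=\abs{T}\oplus\abs{T^*}$. The square roots of two maximal accretive operators with equal domains again have equal domains~\cite{Kato61}, and hence
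\[
  \Dom(\abs{B}^{1/2})=\Dom(T^{1/2})\oplus\Dom((T^*)^{1/2})\ne\Dom(H^{1/2})\oplus\Dom(H^{1/2})=\fD .
\]
So McIntosh's example also rules out the general domain stability conjecture for off-diagonal forms that is recalled in~\cite[Section~5]{Seel22}.

\section{Counting minimax values}\label{sec:count}

Throughout this section we assume Hypothesis~\ref{hyp}. For $\lambda\ge0$ set
\[
  n(\lambda):=\#\{k\colon\mu_k<\lambda\},\qquad
  N(\lambda):=\#\{k\colon\lambda_k<\lambda\}=\dim\Ran\EE_B((0,\lambda)).
\]
The sequence $(\mu_k)$ is nondecreasing. Hence, for $k\in\NN$, we have $n(\lambda)\ge k$ if and only if there are $s<\lambda$ and a $k$-dimensional subspace $\fM\subset\cC_+$ with
\begin{equation}\label{eq:trial}
  \fb[x]\le s\norm{x}^2\quad\text{for all }x\in\fM\oplus\cC_- .
\end{equation}
Let $P_\fM$ be the orthogonal projection onto $\fM$. Whenever~\eqref{eq:trial} holds, the data
\begin{equation}\label{eq:move}
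  B-s,\qquad\fb-s,\qquad P_+':=P_+-P_\fM,\qquad P_-':=P_-+P_\fM
\end{equation}
again satisfy Hypothesis~\ref{hyp}, with $P_+'\cC=\cC_+\cap\fM^\perp$ and $P_-'\cC=\fM\oplus\cC_-$.

The first lemma refines the inequality $\mu_k\le\lambda_k$ from~\cite{GLS99}.

\begin{lemma}\label{lem:upper}
For all $\lambda>0$ we have $n(\lambda)\ge d+N(\lambda)$.
\end{lemma}

\begin{proof}
Let $k\in\NN$ with $k\le d+N(\lambda)$, and choose $s\in(0,\lambda)$ with $k\le d+N(s)$. The quadratic form
\[
  \fg[x]:=\scprod{x,(B-s)x}+s^{-1}\norm{P_-(B-s)x}^2,\qquad x\in\Dom(B),
\]
is continuous in the graph norm of $B$. For $x\in\cC_0$ and $y\in\cC_-$,
\begin{equation}\label{eq:g}
  (\fb-s)[x+y]\le\scprod{x,(B-s)x}+2\Re\scprod{y,P_-(B-s)x}-s\norm{y}^2\le\fg[x].
\end{equation}

Consider the vectors $v+w$ with $v\in\Ran\EE_B((0,s))$, $w\in\Dom(B)\cap\Ran Q_-$, and $(B-s)w\in\cN$. They form a space of dimension $N(s)+d$, because $B-s$ is boundedly invertible in $\Ran Q_-$. Since $P_-(B-s)w=0$, we have
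\[
  \fg[v+w]\le\scprod{w,(B-s)w}+s^{-1}\scprod{v,B(B-s)v}<0
\]
unless $v+w=0$. Approximating $k$ linearly independent such vectors in the graph norm, we find a $k$-dimensional subspace $\fN\subset\cC_0$ on which $\fg$ is negative definite.

If $x\in\fN$ and $P_+x=0$, then~\eqref{eq:g} with $y=-x$ gives $\fg[x]\ge0$, so $x=0$. Thus $\fM:=P_+\fN$ has dimension $k$. As $\fM\oplus\cC_-=\fN+\cC_-$, inequality~\eqref{eq:g} yields~\eqref{eq:trial}.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:jump}
Let $0<\lambda<\lambda'$, where $\lambda$ belongs to the resolvent set of $B$. Then $n(\lambda')=n(\lambda)+m$ with $m:=\dim\Ran\EE_B((\lambda,\lambda'))$.
\end{lemma}

\begin{proof}
For every finite $k$ with $0\le k\le n(\lambda)$, there is a $k$-dimensional $\fM\subset\cC_+$ satisfying~\eqref{eq:trial} with $s=\lambda$. Lemma~\ref{lem:upper}, applied to the data~\eqref{eq:move}, then gives $n(\lambda')\ge k+m$.

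For the converse, let $k\in\NN$ with $m<k\le n(\lambda')$. We have to show that $n(\lambda)\ge k-m$. Choose a $k$-dimensional $\fM\subset\cC_+$ and $\delta>0$ such that $\fq:=\lambda'-\fb$ satisfies $\fq[x]\ge\delta^2\norm{x}^2$ on $\cL:=\fM\oplus\cC_-$. Then $\fq$ is an inner product on $\cL$, and we denote its norm by $\norm{\cdot}_\fq$. Set $\eps:=\lambda/(8\lambda')<1/8$.

The map $P_+\colon\cL\to\fM$ is $\fq$-continuous and onto, and it vanishes on $\cC_-$. Therefore, the orthogonal complement of $\cC_-$ in the abstract completion of $(\cL,\fq)$ contains $k$ orthonormal vectors. Approximating them from $\cL$, we obtain a $k$-dimensional subspace $\cZ\subset\cL$ with
\[
  \abs{\fq[y,z]}\le\eps\norm{y}_\fq\norm{z}_\fq\quad\text{for all }y\in\cC_-,\ z\in\cZ .
\]
The subspace $\cZ_0:=\cZ\cap\Ker\EE_B((\lambda,\lambda'))$ has dimension at least $k-m$.

Put $\tau:=\lambda'-\lambda$ and $R:=(B-\lambda)^{-1}$. For $z\in\cZ_0$, the expression
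\[
  h(z,v):=\tau\norm{z}^2-2\Re\scprod{z,(B-\lambda)v}+\scprod{v,(B-\lambda)v}
\]
satisfies $h(z,\tau Rz)=\tau(\tau\scprod{z,Rz}-\norm{z}^2)\le0$ by the spectral theorem. Since $\cZ_0$ is finite-dimensional, we can approximate $\tau R|_{\cZ_0}$ in the graph norm by a linear map $S\colon\cZ_0\to\cC_0$ such that
\[
  h(z,Sz)\le\tfrac12\norm{z}_\fq^2\quad\text{and}\quad\norm{\tau z-(B-\lambda)Sz}\le\eps\delta\norm{z}_\fq .
\]
For $w:=z-Sz\in\cC$ and $y\in\cC_-$, Hypothesis~\ref{hyp} now gives
\begin{align*}
  (\fb-\lambda)[w]&=-\norm{z}_\fq^2+h(z,Sz)\le-\tfrac12\norm{z}_\fq^2,\\
  \abs{(\fb-\lambda)[y,w]}&=\abs{-\fq[y,z]+\scprod{y,\tau z-(B-\lambda)Sz}}\le2\eps\norm{y}_\fq\norm{z}_\fq,\\
  (\fb-\lambda)[y]&\le-(\lambda/\lambda')\norm{y}_\fq^2=-8\eps\norm{y}_\fq^2 .
\end{align*}
Consequently,
\[
  (\fb-\lambda)[w+y]\le-2\eps\bigl(\norm{z}_\fq^2+\norm{y}_\fq^2\bigr)\le-c\norm{w+y}^2
\]
with some $c>0$ independent of $z$ and $y$. If $P_+w=0$, the choice $y=-w$ shows that $z=0$. Hence $P_+(I-S)\cZ_0$ has dimension at least $k-m$, and it satisfies~\eqref{eq:trial} with $s=\lambda-c$.
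\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:upper} gives $\mu_k\le0$ for $k\le d$, that is, $\kappa\ge d$. For $\kappa=\infty$ there is nothing more to prove.

If $\kappa<\infty$, then $n(\lambda)=\kappa$ for small $\lambda>0$, and $N(\lambda)$ is finite for these $\lambda$ by Lemma~\ref{lem:upper}. So all sufficiently small $\lambda>0$ belong to the resolvent set of $B$. Lemma~\ref{lem:jump} then yields $n(\lambda')=\kappa+N(\lambda')$ for every $\lambda'>0$. In other words, $\mu_{k+\kappa}<\lambda'$ if and only if $\lambda_k<\lambda'$. Both numbers are nonnegative, so they agree.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:form}: The semigroup approach}\label{sec:semigroup}

To reverse the inequality in Lemma~\ref{lem:upper}, we show that every trial space as in~\eqref{eq:trial} makes a positive angle in $\cH$ with $\Ran\EE_B([\lambda,\infty))$. We use the classical device of integrating a Lyapunov inequality along a semigroup.

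\begin{lemma}\label{lem:lyap}
Let $T$ be self-adjoint, let $P$ be an orthogonal projection, and let $\cK=\Ran\EE_T(\Delta)$ with a Borel set $\Delta\subset(0,\infty)$. Suppose that, for some $c\ge0$ and $\theta>0$,
\[
  2\Re\scprod{Px,Tx}+c\norm{Px}^2\ge\theta\scprod{x,Tx}\quad\text{for all }x\in\cK\cap\Dom(T).
\]
Then
\[
  \norm{Px}^2\ge\theta\int_\Delta\frac{r}{2r+c}\,\dd\scprod{x,\EE_T(r)x}\quad\text{for all }x\in\cK .
\]
\end{lemma}

\begin{proof}
The function $x(t):=e^{-tT}x$ is continuous for $t\ge0$. For $t>0$ it is differentiable and takes values in $\cK\cap\Dom(T)$. By hypothesis,
\[
  -\frac{\dd}{\dd t}\Bigl(e^{-ct}\norm{Px(t)}^2\Bigr)\ge\theta e^{-ct}\scprod{x(t),Tx(t)}
  =\theta\int_\Delta re^{-(2r+c)t}\,\dd\scprod{x,\EE_T(r)x}.
\]
Integration over $t\in(0,\infty)$ proves the claim.
\end{proof}

For $c=0$ and $\theta=1$ the conclusion is an angle of at most $\pi/4$, as in the Davis--Kahan $\tan2\Theta$ theorem~\cite{DK70}. What matters below is that a positive lower bound for $\norm{Px}$ survives for every $c$, provided that $\inf\Delta>0$.

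In order to reach the endpoint $b_*=1$, we prove a slightly stronger form of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:main}
Assume Hypothesis~\ref{hyp}. Let $p$ be a seminorm on $\cC_+$ with $p(P_+x)^2\le C\scprod{x,(\abs{B}+I)x}$ for some $C$ and all $x\in\cC_0$. Suppose that for every $\eps>0$ there is $c_\eps\ge0$ with
\begin{equation}\label{eq:lower}
  \fb[x]\ge-\eps p(x)^2-c_\eps\norm{x}^2\quad\text{for all }x\in\cC_+ .
\end{equation}
Then
\begin{equation}\label{eq:count}
  n(\lambda)=\dim\bigl(\Ran P_+\cap\Ran\EE_B((-\infty,\lambda))\bigr)=d+N(\lambda),\qquad\lambda>0,
\end{equation}
and the minimax principle holds with shift $d$.
\end{proposition}

\begin{proof}
Let $\lambda\ge0$ and $E:=\EE_B((-\infty,\lambda))$. We claim that
\begin{equation}\label{eq:chain}
  n(\lambda)\le\dim(\Ran P_+\cap\Ran E)\le d+N(\lambda).
\end{equation}
The second inequality holds because the restriction of $Q_+$ to $\Ran P_+\cap\Ran E$ has its kernel in $\cN$ and its range in $\Ran\EE_B((0,\lambda))$.

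For the first one, let $k\in\NN$ with $k\le n(\lambda)$. Take $s<\lambda$ and a $k$-dimensional $\fM$ as in~\eqref{eq:trial}, and define $P_\pm'$ by~\eqref{eq:move}. Since $p$ is continuous on $\fM$, there is $C_1>0$ with $p(P_+'x)^2\le C_1\scprod{x,(\abs{B}+I)x}$ for $x\in\cC_0$. For such $x$, expanding $(\fb-s)[x-P_+'x]$ gives
\[
  2\Re\scprod{P_+'x,(B-s)x}=\scprod{x,(B-s)x}+(\fb-s)[P_+'x]-(\fb-s)[P_-'x].
\]
With $c:=c_\eps+\abs{s}$, we conclude from~\eqref{eq:trial} and~\eqref{eq:lower} that
\[
  2\Re\scprod{P_+'x,(B-s)x}+c\norm{P_+'x}^2\ge\scprod{x,(B-s)x}-\eps C_1\scprod{x,(\abs{B}+I)x}.
\]
Every term is continuous in the graph norm of $B$, so this inequality extends to all $x\in\Dom(B)$.

Fix $\eps>0$ so small that $\eps C_1(\abs{r}+1)\le(r-s)/2$ for all $r\ge\lambda$. Lemma~\ref{lem:lyap} with $T=B-s$, $\Delta=[\lambda-s,\infty)$, and $\theta=1/2$ gives
\[
  \norm{P_+'x}^2\ge\frac{\lambda-s}{4(\lambda-s)+2c}\norm{x}^2\quad\text{for all }x\in\Ran(I-E).
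\]
Hence $\norm{(I-E)P_-'}=\norm{P_-'(I-E)}<1$, so that $E$ is bounded below on $\Ran P_-'=\fM\oplus\Ran P_-$. It follows that $E\Ran P_-$ is closed and has codimension $k$ in $E\Ran P_-'$. Its orthogonal complement in $\Ran E$ thus has dimension at least $k$. This complement is $\Ran P_+\cap\Ran E$, which proves~\eqref{eq:chain}.

Together with Lemma~\ref{lem:upper} we obtain~\eqref{eq:count}, and $\mu_k\le0$ for $k\le d$. Let $k>d$. Then $\mu_k\ge0$ by~\eqref{eq:chain} with $\lambda=0$. For $\lambda>0$, the inequalities $\mu_k<\lambda$ and $\lambda_{k-d}<\lambda$ are equivalent by~\eqref{eq:count}. Therefore $\mu_k=\lambda_{k-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:main} with $p=0$. If $d\ge1$, then $\mu_1\le0$, which gives the statement on necessity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
By Corollary~\ref{cor:heinz}\,(a), we have $\Dom(\abs{B}^{1/2})=\fD$ with equivalent graph norms. Since $\cD_\pm$ is dense in $\fD_\pm$ for these norms, $\fb\le0$ on $\fD_-$. So Hypothesis~\ref{hyp} holds for both choices of $\cC$, with $\cC_0=\cD$.

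Let $\eps>0$. Corollary~\ref{cor:heinz}\,(c) with $b=1+\eps$ provides $\alpha>0$ such that
\[
  \fb[x]\ge-\eps\norm{\abs{A}^{1/2}x}^2-(1+\eps)\alpha\norm{x}^2
\]
for $x\in\cD_+$ and, by continuity, for $x\in\fD_+$. Now apply Proposition~\ref{prop:main} with $p(x)=\norm{\abs{A}^{1/2}x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
The form $\ft[x,y]:=\fb[Jx,y]+(a+1)\scprod{x,y}$ is bounded on $\fD$, and~\eqref{eq:diag} gives
\[
  \Re\ft[x]=\fb[P_+x]-\fb[P_-x]+(a+1)\norm{x}^2\ge(1-b)\norm{\abs{A}^{1/2}x}^2+\norm{x}^2 .
\]
By the Lax--Milgram theorem, the associated operator $T$ is densely defined and maps onto $\cH$. We have $\scprod{x,JTy}=\fb[x,y]+(a+1)\scprod{x,Jy}$ for $x\in\fD$ and $y\in\Dom(T)$. Thus $JT$ is symmetric and surjective, hence self-adjoint, and $B:=JT-(a+1)J$ has the required properties. Any other such operator is contained in $B^*=B$ and so equals $B$.

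(a). This is Theorem~\ref{thm:main} with $\cC_0=\Dom(B)$, since $\fb\ge-a$ on $\fD_+$.

(b). We have $\fb=\fa\le0$ on $\fD_-$, so it remains to show that $d=0$. For $x\in\Dom(B)$,
\[
  \Re\scprod{Jx,Bx}=\fb[P_+x]-\fb[P_-x]=\norm{\abs{A}^{1/2}x}^2 .
\]
In particular, $\Ker B\subset\Ker A\subset\Ran P_-$, which implies $\cN\subset\Ran\EE_B((-\infty,0))$. Since $2P_-=I-J$, we also get $2\Re\scprod{P_-x,-Bx}\ge\scprod{x,-Bx}$. Lemma~\ref{lem:lyap} with $T=-B$ therefore gives $\norm{P_-x}^2\ge\norm{x}^2/2$ on $\Ran\EE_B((-\infty,0))$. Hence $\cN=\{0\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}: Failure beyond relative bound one}\label{sec:sharp}

We use a rotation that is close to the identity in $\cH$ but far from it in the form domain.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
On $\ell^2=\ell^2(\NN_0)$ with standard basis $(e_j)$, let $Se_j:=e_{j+1}$ and $\Lambda e_j:=q^{2j}e_j$, where $q>1$. Set
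\[
  F:=\frac{\pi}{q}(S+S^*),\qquad G:=\pi S+\frac{\pi}{q^2}S^* .
\]
On $\Dom(\Lambda^\nu)$, $\nu>0$, we have $\Lambda^\nu S=q^{2\nu}S\Lambda^\nu$ and $\Lambda^\nu S^*=q^{-2\nu}S^*\Lambda^\nu$. So, for every entire function $f$, the operator $f(F)$ acts boundedly on $\Dom(\Lambda^\nu)$, and $\Lambda^{1/2}f(F)\Lambda^{-1/2}=f(G)$.

Write $\cos(\pi\zeta)=(\zeta-\frac12)(\zeta+\frac12)h(\zeta)$, where the entire function $h$ has no zeros in the closed unit disc. Then $h(S)$ is invertible, and each of $S\pm\frac12$ is bounded below with range of codimension one. Thus $\cos(\pi S)$ is bounded below with range of codimension two. This property is stable under small perturbations in norm, so we can fix $q\ge4\pi/\eps$ such that $\cos G$ has it as well. Let $\cZ:=(\Ran\cos G)^\perp$, and choose $\delta,c\in(0,1)$ with
\begin{equation}\label{eq:delta}
  \delta\norm{(\sin G)g}^2-\norm{(\cos G)g}^2\le-c\norm{g}^2\quad\text{for all }g\in\ell^2 .
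\end{equation}

On $\cH=\ell^2\oplus\ell^2$, define for $t>0$
\[
  A:=\begin{pmatrix}\Lambda&0\\0&-\Lambda\end{pmatrix},\quad
  U:=\begin{pmatrix}\cos F&\sin F\\-\sin F&\cos F\end{pmatrix},\quad
  B:=tU^*\begin{pmatrix}\delta\Lambda&0\\0&-\Lambda\end{pmatrix}U .
\]
The operator $U$ is unitary, and both $U$ and $U^*$ act boundedly on $\cD$ and on $\fD$. Hence $B$ is self-adjoint on $\cD$ with compact inverse, and $\lambda_1=t\delta>0$. Moreover, $Q_+=U^*P_+U$, so that
\[
  \norm{P_+-Q_+}\le2\norm{U-I}\le2\norm{F}\le4\pi/q\le\eps .
\]
Fix $t$ so small that $\norm{BA^{-1}}\le\eps$. Then $V:=B-A$ satisfies $\norm{VA^{-1}}\le1+\eps$.

For $z\in\cZ$ let $Wz:=U^*(0\oplus\Lambda^{-1/2}z)\in\fD$. Every $y\in\fD_-$ has the form $y=0\oplus\Lambda^{-1/2}g$ with $g\in\ell^2$, and~\eqref{eq:delta} gives
\[
  \fb[Wz+y]=t\delta\norm{(\sin G)g}^2-t\norm{(\cos G)g+z}^2\le-tc\bigl(\norm{g}^2+\norm{z}^2\bigr).
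\]
For $z=0$ this is the sign condition. The form $\fb$ is bounded on $\fD$, and $\cD$ is dense in $\fD$. So the estimate persists, with $c/2$ in place of $c$, when $W$ is replaced by a sufficiently close linear map $W'\colon\cZ\to\cD$. If $P_+W'z=0$, the choice $y=-W'z$ shows that $z=0$. Thus $\fM:=P_+W'\cZ\subset\cD_+$ is two-dimensional. Since $\norm{W'z+y}^2$ is at most a constant times $\norm{g}^2+\norm{z}^2$, the Rayleigh quotient of $\fb$ has a negative supremum on $\fM\oplus\fD_-$. Hence $\mu_2<0$ for both choices of $\cC$.
\end{proof}

\begin{remark}
For $b_*=1$, the self-adjointness assumed in Theorem~\ref{thm:op} cannot be weakened to essential self-adjointness. In the example above, replace $A$ by $A':=A\abs{A}$, which has the same projections $P_\pm$. As $B$ is infinitesimal with respect to $A'$, the operator $B-A'$ has $A'$-bound $1$. The domain of $A'$ is a core for $B$, and $W'$ can be chosen with values in it, so that again $\mu_2<0<\lambda_1$.
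\end{remark}

\section{Proof of Theorem~\ref{thm:surj}: The threshold $\sqrt3/2$}\label{sec:surj}

The constant arises from two angles. A perturbation of relative size $\sin\varphi$ turns $\Ran Q_+$ by at most $\varphi/2$ and $B\cD_+$ by at most $\varphi$. The sum reaches $\pi/2$ at $\varphi=\pi/3$.

Recall that orthogonal projections satisfy
\[
  \norm{P-Q}=\max\{\norm{(I-Q)P},\norm{(I-P)Q}\}.
\]
For $0\le\varphi<\pi/2$, the inequality $\norm{P-Q}\le\sin\varphi$ therefore says that every line in either range makes an angle of at most $\varphi$ with some line in the other. In particular, $\arcsin\norm{P-Q}$ satisfies the triangle inequality.

The following is a relative version of the Davis--Kahan $\sin2\Theta$ theorem~\cite{DK70}; see~\cite[Theorem~3.1]{GKMV13} for its off-diagonal counterpart.

\begin{lemma}\label{lem:sin}
Let $A$ be self-adjoint and boundedly invertible, and let $B=A+V$ be self-adjoint on $\cD$. Suppose that, for some $0\le\varphi<\pi/2$,
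\[
  \abs{\scprod{x,Vy}}\le\sin\varphi\,\norm{\abs{A}^{1/2}x}\norm{\abs{A}^{1/2}y}\quad\text{for all }x,y\in\cD .
\]
Then $\norm{P_+-Q_+}\le\sin(\varphi/2)$.
\end{lemma}

\begin{proof}
Let $x\in\cD$ with $\norm{\abs{A}^{1/2}x}=1$. Then $\Re\scprod{Jx,Bx}\ge1-\sin\varphi>0$, so $B$ is injective. With $\gamma:=\cos\varphi$ and $\sigma:=\scprod{x,Ax}\in[-1,1]$, we have
\[
  \Re\scprod{(J\mp\gamma)x,Bx}\ge1\mp\gamma\sigma-\sqrt{(1-\gamma^2)(1+\gamma^2\mp2\gamma\sigma)}\ge0,
\]
because $(1\mp\gamma\sigma)^2-(1-\gamma^2)(1+\gamma^2\mp2\gamma\sigma)=\gamma^2(\sigma\mp\gamma)^2$. Since $2P_\pm=I\pm J$, this means that
\[
  2\Re\scprod{P_\pm x,\pm Bx}\ge(1+\gamma)\scprod{x,\pm Bx}.
\]
Lemma~\ref{lem:lyap} with $T=\pm B$ and $c=0$ gives $\norm{P_\pm x}\ge\cos(\varphi/2)\norm{x}$ for all $x\in\Ran Q_\pm$. Thus $\norm{P_\mp Q_\pm}\le\sin(\varphi/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surj}\,(a)]
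Choose $\varphi\in(0,\pi/3)$ with $b_*<\sin\varphi$, and take $\alpha$ from Corollary~\ref{cor:heinz}\,(c) for $b=\sin\varphi$. The operator $\tilde A:=A+\alpha J$ has the spectral projections $P_\pm$ and satisfies $\abs{\tilde A}=\abs{A}+\alpha$. So $K:=V\tilde A^{-1}$ has norm at most $\sin\varphi$, and
\[
  \tilde B:=B+\alpha J=(I+K)\tilde A
\]
is boundedly invertible. Let $\tilde Q_\pm$ be its positive and negative spectral projections. By Lemma~\ref{lem:sin}, $\norm{P_\pm-\tilde Q_\pm}\le\sin(\varphi/2)$. In particular,
\[
  \tilde C:=P_+-\tilde Q_-=J+(\tilde Q_+-P_+)
\]
is bijective on $\cH$.

\emph{Step 1: $\tilde C^{-1}$ leaves $\cD$ and $\fD$ invariant.}
Let $R_\pm$ be the orthogonal projection onto the closed subspace $\tilde B\cD_\pm=(I+K)\Ran P_\pm$. For $u\ne0$, the lines spanned by $u$ and $(I+K)u$ make an angle of at most $\varphi$. Hence $\norm{R_\pm-P_\pm}\le\sin\varphi$, and
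\[
  \norm{R_\pm-\tilde Q_\pm}\le\sin(3\varphi/2)<1 .
\]
Therefore $\tilde Q_\pm$ maps $\tilde B\cD_\pm$ onto $\Ran\tilde Q_\pm$. Given $f\in\cD$, we thus find $x_\pm\in\cD_\pm$ with $\tilde Q_\pm\tilde Bx_\pm=\tilde Q_\pm\tilde Bf$, that is, $\tilde Q_\pm x_\pm=\tilde Q_\pm f$. Then
\[
  \tilde C(x_+-x_-)=\tilde Q_+x_++\tilde Q_-x_-=f .
\]
This proves the claim for $\cD$, and Corollary~\ref{cor:heinz}\,(b) gives it for $\fD$.

\emph{Step 2: $D:=Q_+-\tilde Q_+$ maps $\cH$ into $\fD$ and $\fD$ into $\cD$.}
Set $\Sigma:=Q_+-Q_-$, $\tilde\Sigma:=\tilde Q_+-\tilde Q_-$, $H:=\abs{B}+I$, and $\tilde H:=\abs{\tilde B}$. Both $H$ and $\tilde H$ have domain $\cD$, and by Corollary~\ref{cor:heinz}\,(a) their square roots have domain $\fD$. On $\cD$, the difference $\Sigma H-\tilde\Sigma\tilde H$ equals the bounded operator $M:=\Sigma-\alpha J$. Using $2D=\Sigma-\tilde\Sigma$, we obtain
\[
  HD+D\tilde H=\tfrac12(M-\Sigma M\tilde\Sigma)=:W\quad\text{on }\cD .
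\]
Differentiating $e^{-tH}De^{-t\tilde H}x$ shows that, for all $x\in\cH$,
\[
  Dx=\int_0^\infty e^{-tH}We^{-t\tilde H}x\,\dd t
  =H^{-1}Wx+\int_0^\infty e^{-tH}W(e^{-t\tilde H}-I)x\,\dd t .
\]
Since $H\ge I$, we have $\norm{H^\nu e^{-tH}}\le c_\nu t^{-\nu}e^{-t/2}$ for $\nu>0$. With $\nu=1/2$, the first representation gives $Dx\in\fD$. If $x\in\fD$, then $\norm{(e^{-t\tilde H}-I)x}\le t^{1/2}\norm{\tilde H^{1/2}x}$, and the second representation with $\nu=1$ gives $Dx\in\cD$.

\emph{Step 3: Conclusion.}
Let $C:=P_+-Q_-=\tilde C+D$. If $x\in\cH$ and $Cx\in\cD$, then the identity $x=\tilde C^{-1}(Cx-Dx)$ shows first that $x\in\fD$ and then that $x\in\cD$. For $x\in\Ran P_+$ we have $C^2x=P_+Q_+x$, so applying this observation twice proves the first assertion. If $\norm{P_+Q_-}<1$, then $P_+Q_+$ is bijective on $\Ran P_+$ by a Neumann series, and the second assertion follows.
\end{proof}

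For part~(b), we make the two rotations point in opposite directions. This is possible when the eigenvalues of $A$ are widely separated. Then $VA^{-1}$ can be almost any block triangular matrix with suitable diagonal blocks, while $Q_+$ is essentially determined by these blocks alone. Separated scales of this kind also underlie McIntosh's example~\cite{McI72}.

\begin{proof}[Proof of Theorem~\ref{thm:surj}\,(b)]
\emph{Step 1: Two rotations.}
On $\CC^2$ let
\[
  J_0:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
  \Omega:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
  K(\zeta):=-\frac34I+\frac{\sqrt3}{4}\zeta\Omega,\quad
  u:=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Then $\norm{K(\zeta)}\le\sqrt3/2$ for $\zeta\in[-1,1]$, and $2(I+K(\pm1))$ is the rotation by $\pm\pi/3$. The matrix $\rho:=2(I+K(1))J_0$ is the reflection in the line of direction $\pi/6$. The vector $(I+K(-1))u$ has direction $-\pi/3$. Hence the orthogonal projection $\Pi:=(I+\rho)/2$ satisfies
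\begin{equation}\label{eq:perp}
  \Pi(I+K(-1))u=0 .
\end{equation}
For a bounded operator $Z$ we write $K(Z):=-\frac34I+\frac{\sqrt3}{4}Z\otimes\Omega$.

\emph{Step 2: A triangular matrix.}
Let $0<\eta\le1/100$. We claim that there are $m\in\NN$, a lower triangular $m\times m$ matrix $Z$ with all diagonal entries equal to $1$, and a unit vector $g\in\CC^m$ such that
\begin{equation}\label{eq:Z}
  \norm{K(Z)}\le\frac{\sqrt3}{2}+\eta\quad\text{and}\quad\norm{Zg+g}<\eta .
\end{equation}
For small $\beta>0$, the function $f(\zeta):=2(1-\zeta)^\beta-1$ maps the closed unit disc continuously into the $\eta$-neighbourhood of $[-1,1]$. It satisfies $f(0)=1$ and $f(1)=-1$. Let $T_f$ be multiplication by $f$ on the Hardy space $H^2$ of the disc. In the monomial basis, $T_f$ is lower triangular with diagonal entries $1$, and
\[
  \norm{K(T_f)}\le\sup_{\abs{\zeta}=1}\norm{K(f(\zeta))}\le\frac{\sqrt3}{2}+\eta .
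\]
For the normalized reproducing kernel $g_a$ at $a\in(0,1)$, the number $\norm{(f+1)g_a}^2$ is the Poisson integral of $\abs{f+1}^2$ at $a$, and it tends to $0$ as $a\to1$. Fix $a$ with $\norm{(f+1)g_a}<\eta$. For large $m$, the compression $Z$ of $T_f$ to the first $m$ monomials and the normalized truncation $g$ of $g_a$ satisfy~\eqref{eq:Z}.

\emph{Step 3: A finite-dimensional block.}
For $r>1$ let $\Lambda:=\diag(r,r^2,\dots,r^m)$. On $\CC^m\otimes\CC^2$ set $L:=\frac{\sqrt3}{4}(Z-I)\otimes\Omega$, and define the Hermitian matrices
\[
  A:=\Lambda\otimes J_0,\qquad B_0:=\tfrac12\Lambda\otimes\rho,\qquad B:=B_0+LA+AL^* .
\]
Note that $B_0+LA=(I+K(Z))A$ and $\abs{B_0}=\frac12\Lambda\otimes I$. Since $Z-I$ is strictly lower triangular, $\Lambda^{-\nu}(Z-I)\Lambda^\nu\to0$ as $r\to\infty$ for every $\nu>0$. Taking $\nu=1$ and $\nu=1/2$, we obtain
\[
  BA^{-1}\to I+K(Z)\quad\text{and}\quad\abs{B_0}^{-1/2}(B-B_0)\abs{B_0}^{-1/2}\to0 .
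\]
By Lemma~\ref{lem:sin}, applied to the pair $B_0$ and $B$, the second limit implies $Q_+\to I\otimes\Pi$.

The vector $x:=A^{-1}(g\otimes u)$ belongs to $\Ran P_+$ and satisfies $\norm{Ax}=1$. By~\eqref{eq:perp},
\[
  BQ_+x=Q_+Bx\to(I\otimes\Pi)(I+K(Z))(g\otimes u)=\frac{\sqrt3}{4}(Zg+g)\otimes\Pi\Omega u .
\]
In view of~\eqref{eq:Z}, we can fix $r$ so large that $V:=B-A$ satisfies
\begin{equation}\label{eq:block1}
  \norm{VA^{-1}}\le\frac{\sqrt3}{2}+2\eta<\frac{9}{10}
\end{equation}
and $\norm{BQ_+x}\le\eta$. Then $\norm{AB^{-1}}\le10$, and hence
\begin{equation}\label{eq:block2}
  \norm{AP_+Q_+x}\le\norm{AQ_+x}\le10\eta\norm{Ax}.
\end{equation}

\emph{Step 4: The direct sum.}
Now let $A$, $V$, and $B$ be the orthogonal sums of these blocks along a sequence $\eta\to0$. Then $\abs{A}\ge I$ and $\norm{VA^{-1}}\le9/10$. Corollary~\ref{cor:heinz}\,(c) and Lemma~\ref{lem:sin} give $\scprod{x,Bx}\le0$ on $\cD_-$ and $\norm{P_+-Q_+}<\sqrt2/2$. Any finite sum of blocks is bounded, so~\eqref{eq:block1} shows that the $A$-bound of $V$ is at most $\sqrt3/2$.

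The operator $P_+Q_+$ is bounded and injective on the Hilbert space $\cD_+$ with norm $\norm{A\,\cdot\,}$. By~\eqref{eq:block2} it is not bounded below, so by the open mapping theorem it is not surjective. Part~(a) then forces the $A$-bound to equal $\sqrt3/2$.
\end{proof}

\appendix

\section{Consequences of the Heinz inequality}\label{sec:heinz}

The facts collected here are standard; compare~\cite[Appendix~B]{Seel22}.

\begin{proposition}[{\cite[Theorem~I.7.1]{Kre71}}]\label{prop:heinz}
Let $\Lambda_1$ and $\Lambda_2$ be positive, boundedly invertible self-adjoint operators. Let $S$ be a bounded operator with $S\Dom(\Lambda_1)\subset\Dom(\Lambda_2)$ and $\norm{\Lambda_2Sx}\le C\norm{\Lambda_1x}$ on $\Dom(\Lambda_1)$. Then $S\Dom(\Lambda_1^{1/2})\subset\Dom(\Lambda_2^{1/2})$ and
\[
  \norm{\Lambda_2^{1/2}Sx}\le(C\norm{S})^{1/2}\norm{\Lambda_1^{1/2}x}\quad\text{for all }x\in\Dom(\Lambda_1^{1/2}).
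\]
\end{proposition}

\begin{corollary}\label{cor:heinz}
Let $A$ be self-adjoint.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $B$ is self-adjoint on $\cD$, then $\Dom(\abs{B}^{1/2})=\fD$, with equivalent graph norms.
\item A bounded operator that leaves $\cD$ invariant also leaves $\fD$ invariant.
\item Let $V$ be symmetric with $A$-bound $b_*$. For every $b>b_*$ there is $\alpha>0$ such that $\Lambda:=\abs{A}+\alpha$ satisfies $\norm{V\Lambda^{-1}}\le b$. Whenever this inequality holds, including the case $\alpha=0$ for boundedly invertible $A$, we have
\[
  \abs{\scprod{x,Vy}}\le b\norm{\Lambda^{1/2}x}\norm{\Lambda^{1/2}y}\quad\text{for all }x,y\in\cD .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Parts~(a) and~(b) follow from Proposition~\ref{prop:heinz} for $\abs{A}+I$ and $\abs{B}+I$, where the constant $C$ is supplied by the closed graph theorem.

For~(c), Young's inequality gives $\norm{Vx}^2\le b^2(\norm{Ax}^2+\alpha^2\norm{x}^2)\le b^2\norm{\Lambda x}^2$ for large $\alpha$. If $\norm{V\Lambda^{-1}}\le b$, then $S:=(V\Lambda^{-1})^*$ has norm at most $b$ and agrees with $\Lambda^{-1}V$ on $\cD$, so that $\norm{\Lambda Sy}\le b\norm{\Lambda y}$. Proposition~\ref{prop:heinz} yields $\norm{\Lambda^{-1/2}Vy}\le b\norm{\Lambda^{1/2}y}$ for $y\in\cD$, which proves the claim.
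\end{proof}

\end{document}
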